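\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Wig}{\mathcal{W}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\ham}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Lim}{Lim}

\title[All possible recurrences of singularities]{All possible recurrences of singularities for second order isotropic operators}
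\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U(t)$ be the Schr\"odinger propagator of a real isotropic symbol of order $2$. The symbol may depend on time and need not be elliptic or classical, and no clean intersection is assumed.
We show that the wavefront set of the kernel of $U(t)$ equals the high energy limit of the graph of the Hamiltonian flow.
We then determine all pairs of sets that occur as $(\WF(u),\WF(U(t)u))$ with $u$ compactly supported.
The answer is governed by the flow on frequency windows of logarithmic size.
\end{abstract}

\maketitle

\section{Introduction}
Under the evolution of the harmonic oscillator, the singularities of compactly supported data vanish at once and return, reflected, at time $\pi$.
Doll~\cite{Doll} proved an upper bound for the returning singularities for classical elliptic isotropic operators of order $2$, provided that the flow satisfies a clean intersection condition.
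We remove these hypotheses and replace the upper bound by a complete list of what can happen.

Write $z=(x,\xi)\in\RR^{2d}$. Given $0\le\mu_2\le\mu_3\le\dots$, let $\mathcal P_\mu$ be the Fr\'echet space of real smooth functions with
\[
|\partial^\alpha p(z)|\lesssim_\alpha\ang{z}^{-\mu_{|\alpha|}},\qquad |\alpha|\ge2 .
\]
Our standing assumption is
\begin{equation}\label{eq:A}
p\in C(\RR_t;\mathcal P_\mu)\quad\text{for some sequence with }\mu_k\to\infty .
\end{equation}
The choice $\mu_k=k-2$ gives all real isotropic (Shubin) symbols $p\in\Gamma^2$.
The condition $\mu_k\to\infty$ is optimal, see Section~\ref{ex:class}.
Let $H(t)=p^w(t,x,D)$ be the Weyl quantization, and let $U(t)$ solve
\[
(i\partial_t-H(t))U(t)=0,\qquad U(0)=I .
\]
The Hamiltonian flow of the full symbol $p$ from time $0$ to time $t$ is denoted by $\chi_t=(x_t,\xi_t)$.

We compactify $\RR^{2d}$ radially in $\xi$ only. The resulting space $\Tb$ has boundary $S^*=\RR^d\times\Sph^{d-1}$, and $(x_n,\xi_n)\to(x,\omega)\in S^*$ means that $x_n\to x$, $|\xi_n|\to\infty$ and $\xi_n/|\xi_n|\to\omega$.
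The wavefront set $\WF$ and the $H^s$ wavefront set $\WF^s$ are regarded as subsets of $S^*$. Define the closed relation
\[
C_t=\{(w',w)\in S^*\times S^*\colon z_n\to w\text{ and }\chi_t(z_n)\to w'\text{ for some sequence }z_n\in\RR^{2d}\}.
\]

The first result concerns the fundamental solution.

\begin{proposition}\label{prop:kernel}
Let $(v,\Lambda)$ be one of the following:
\begin{enumerate}[\rm(a)]
\item $v=U(t)\delta_y$, and $\Lambda(\theta)=\chi_t(y,\theta)$ for $\theta\in\RR^d$;
\item $v$ is the Schwartz kernel of $U(t)$, and $\Lambda(\theta)=(x_t(\theta),y;\xi_t(\theta),-\eta)$ for $\theta=(y,\eta)\in\RR^{2d}$.
\end{enumerate}
For every $s\in\RR$, we have $w\notin\WF^s(v)$ if and only if $w$ has a neighborhood $V$ in the compactified cotangent bundle such that
\[
I_s(V):=\int_{\Lambda^{-1}(V)}\ang{\theta}^{2s}\,d\theta<\infty .
\]
Moreover, $\WF(v)=\WF^0(v)$ is exactly the set of limit points of the range of $\Lambda$ at fiber infinity. In particular,
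$\WF(U(t)\delta_y)=C_t\circ(\{y\}\times\Sph^{d-1})$.
\end{proposition}

For general data, $\WF(u)$ does not determine $\WF(U(t)u)$. Let $W\subset S^*$ be compact and $W'\subset S^*$ closed. We call $(W,W')$ \emph{attainable} at time $t$ if
\[
\WF(u)=W\quad\text{and}\quad\WF(U(t)u)=W'\qquad\text{for some }u\in\E'(\RR^d).
\]

\begin{definition}
Let $z_n=(y_n,\eta_n)$ converge to a point of $S^*$. The \emph{shadow} of this sequence is the set of all points of $S^*$ that are subsequential limits of
\[
\chi_t(y_n,\eta_n+\theta_n)\qquad\text{for some }\theta_n=O(\log|\eta_n|).
\]
It may be empty. The sequence is \emph{admissible} for $(W,W')$ if its limit lies in $W$ and its shadow is contained in $W'$.
\end{definition}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:A} and let $t\in\RR$. The pair $(W,W')$ is attainable if and only if both of the following hold:
\begin{enumerate}[\rm(i)]
\item the limits of admissible sequences are dense in $W$;
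\item the points $\lim\chi_t(z_n)$, where $(z_n)$ is admissible and this limit exists, are dense in $W'$.
\end{enumerate}
In that case $u$ can be chosen in $L^2$, with $\WF^s(u)=W$ and $\WF^s(U(t)u)=W'$ for every $s>0$.
\end{theorem}

\begin{corollary}\label{cor:main}
For $u\in\E'+\Sw$ and $s\in\RR$,
\[
\WF(U(t)u)\subset C_t\circ\WF(u),\qquad \WF^s(U(t)u)\subset C_t\circ\WF^s(u).
\]
For every compact $W\subset S^*$ there is $u\in\E'$ with $\WF(u)=W$ for which the first inclusion is an equality.
\end{corollary}

These results become explicit if $p\sim p_2+p_1+\dots$ is classical and independent of time. Let $\ham_0$ be the Hamiltonian vector field of $p_2$, fix $t$, and put
\begin{gather*}
(X,\Xi)=\exp(t\ham_0),\qquad q=\int_0^tp_1\circ\exp(s\ham_0)\,ds,\\
A(\eta)=\partial_yX(0,\eta),\qquad B(\eta)=\partial_\eta X(0,\eta),\qquad \Gamma_t=\{\eta\ne0\colon X(0,\eta)=0\}.
\end{gather*}
For a unit vector $\omega\in\Gamma_t$, let $\omega'=\Xi(0,\omega)/|\Xi(0,\omega)|$ and define the cone
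\[
\Nc(\omega)=\{\lim X(0,\eta_n)\colon|\eta_n|\to\infty,\ \eta_n/|\eta_n|\to\omega\}\subset\RR^d .
\]
The clean intersection condition of \cite{Doll} says that $\Gamma_t$ is a manifold with $T_\eta\Gamma_t=\ker B(\eta)$.

\begin{theorem}\label{thm:classical}
Let $p\in\Gamma^2$ be real, classical and independent of time.
\begin{enumerate}[\rm(a)]
\item We have
\[
C_t=\bigl\{((x,\omega'),(y,\omega))\colon\omega\in\Gamma_t,\ x-A(\omega)(y+\partial_\eta q(0,\omega))\in\Nc(\omega)\bigr\}.
\]
If the intersection is clean, then $\Nc(\omega)=\Ran B(\omega)$.
\item Every attainable pair satisfies
\begin{gather}
C_t\circ\{(y,\omega)\in W\colon\omega\in\operatorname{int}\Gamma_t\}\subset W'\subset C_t\circ W,\label{eq:cond1}\\
(x,\omega')\in W'\ \Longrightarrow\ (x+\Ran B(\omega))\times\{\omega'\}\subset W'.\label{eq:cond2}
\end{gather}
If the intersection is clean, or if $p_2$ is real analytic on $\RR^{2d}\setminus0$, these conditions are also sufficient.
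\item The equality $\WF(U(t)u)=C_t\circ\WF(u)$ holds for all $u\in\E'$ if and only if $\Gamma_t$ is open.
\end{enumerate}
\end{theorem}

In the clean case, the condition in (a) is equivalent to
\begin{equation}\label{eq:doll}
\partial_\eta\ang{x,\Xi(0,\omega)}-\partial_\eta q(0,\omega)-y\ \perp\ T_\omega\Gamma_t,
\end{equation}
so Corollary~\ref{cor:main} recovers the bound of \cite{Doll} and shows that it is attained.\footnote{The statement in \cite{Doll} also confines $x$ to the support of the evolution of $u$ under $p_2^w$. This restriction has to be omitted when $p_1\neq0$: take $p=|z|^2/2+x_1$, $t=\pi$ and $u=\delta_0$.}
Without cleanness the bound \eqref{eq:doll} is false, even when $p_2$ is elliptic and analytic and $\Gamma_t$ is smooth near $\omega$ (Section~\ref{ex:sector}).
Condition \eqref{eq:cond2} is a lower bound valid for every $u\in\E'$: singularities return in whole affine subspaces.

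\subsection*{History}
Recurrence for potential perturbations of the harmonic oscillator was studied by Zelditch~\cite{Zel}, Weinstein~\cite{Wei}, Kapitanski, Rodnianski and Yajima~\cite{KRY}, Doi~\cite{Doi}, and Mao and Nakamura~\cite{MN}, among others.
Isotropic perturbations were treated by Doll, Gannot and Wunsch~\cite{DGW}, and general classical elliptic symbols in \cite{Doll}, which is the work closest to ours.
Recent papers on other notions of singularity include \cite{IT} and \cite{RW}.

Yajima conjectured that, for potentials of quadratic growth, singularities follow the high energy limits of classical orbits; see the account in \cite{IK}.
Partial answers are due to \=Okaji~\cite{Ok}, who used the Wigner transform, and to Ito and Kato~\cite{IK}, who gave a wave packet criterion for subquadratic perturbations of the isotropic oscillator.
Proposition~\ref{prop:kernel} proves the analogous statement for all isotropic Hamiltonians.
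It does not cover non-quadratic potentials $V(x)$, which violate \eqref{eq:A} and can create additional weaker singularities \cite{Doi}.

The use of Egorov's theorem for the transported cutoff $a\circ\chi_t$ follows Nakamura~\cite{Nak}. For Egorov theorems with merely bounded derivatives, see also \cite{GZ}.
Logarithmic frequency windows, together with subharmonicity, are familiar from the theory of convolution equations \cite[Section~16.3]{H2}.
Sums of sparse wave packets are the usual way to prescribe one wavefront set \cite[Theorem~8.1.4]{H1}.

\subsection*{Outline}
Section~2 collects standard facts.
In Section~3 we prove an Egorov theorem with control of supports and deduce Proposition~\ref{prop:kernel}.
Section~4 contains the proof of Theorem~\ref{thm:main}, and Section~5 treats classical symbols.
Section~6 gives three examples.

\section{Global pseudodifferential calculi}
\subsection{Isotropic calculus}\label{sec:iso}
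Let $\Gamma_0^m$ consist of the symbols with $|\partial^\alpha a|\lesssim_\alpha\ang z^m$ for all $\alpha$.
Let $Q^m$ be the Shubin--Sobolev space with norm $\|f\|_m=\|(1+|x|^2+|D|^2)^{m/2}f\|_{L^2}$, and write $\|f\|=\|f\|_0$.
We use the following facts, see \cite{NR,Zw}.
If $a\in\Gamma_0^m$, then $a^w\colon Q^{s+m}\to Q^s$ is bounded by a seminorm of $a$. Also
\[
\textstyle\bigcap Q^m=\Sw,\quad\bigcup Q^m=\Sw',\quad H^m_{\rm comp}\subset Q^m\subset H^m_{\rm loc},\quad\|f\|_m^2\le\|f\|\,\|f\|_{2m}.
\]
By Peetre's inequality, the phase space translations $T_z$ satisfy
\begin{equation}\label{eq:peetre}
\|T_zf\|_m\lesssim\ang z^m\|f\|_{|m|},\qquad\|T_zf\|_m\lesssim\ang z^{|m|}\|f\|_m .
\end{equation}
The Wigner function $\Wig_f$ is defined by $\ang{a^wf,f}=\int a\,\Wig_f\,dz$.

For $p\in\mathcal P_\mu$ and $k\ge3$, the expansion of the Weyl product reads
\begin{equation}\label{eq:moyal}
i(p\#a-a\#p)=\ham_pa+L_ka+R_ka,\qquad\ham_p=\partial_\xi p\,\partial_x-\partial_xp\,\partial_\xi .
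\end{equation}
Here $L_k$ is a differential operator whose coefficients are linear in the derivatives of $p$ of orders $3,\dots,k-1$, and $R_k\colon\Gamma_0^m\to\Gamma_0^{m-\mu_k}$ is continuous.
Indeed, the terms of even order cancel, and the Taylor remainder involves only derivatives of $p$ of order at least $k$; cf.\ \cite[Theorems~4.17 and~4.18]{Zw}.

\subsection{The classical wavefront set}
Let $S^m_c\subset\Gamma^m_0$ be the space of symbols in $S^m_{1,0}$ with compact support in $x$. Closures of supports are taken in $\Tb$.
Let $a\in S_c^m$ and $v\in\Sw'$.
If $\overline{\supp a}$ misses $\WF^m(v)$, then $a^wv\in L^2$. If it misses $\WF(v)$, then $a^wv\in\Sw$.
Conversely, $a^wv\in L^2$, respectively $a^wv\in\Sw$, excludes the elliptic points of $a$ from $\WF^m(v)$, respectively $\WF(v)$.
The set $\WF(v)$ is the closure of $\bigcup_s\WF^s(v)$.
Finally, for every $N$,
\begin{equation}\label{eq:square}
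\bar a\#a=|a|^2+e+r,\qquad e\in\Gamma_0^{2m-1},\quad\supp e\subset\supp a,\quad r\in\Gamma_0^{-2N}.
\end{equation}
The bounds are uniform when $a$ ranges over a bounded subset of $S^m_{1,0}$ with supports in a fixed set of the kind described.
These are standard consequences of the SG-calculus \cite[Chapter~3]{NR}.

\section{The propagator}
All estimates are locally uniform in time.
The operators $H(t)$ are symmetric. Both they and their commutators with $|x|^2+|D|^2$ have symbols in $\Gamma_0^2$ that depend continuously on $t$.
Under these conditions the propagator exists, is unitary on $L^2$, and is bounded together with its inverse on every $Q^m$ (see \cite[Theorem~1.2]{MR}, and use duality for $m<0$).
Note that $U(t)^{-1}$ is the propagator at time $t$ of the symbol $s\mapsto-p(t-s)$, whose flow at time $t$ is $\chi_t^{-1}$. So every result for $U(t)$ also applies to $U(t)^{-1}$.

\subsection{Classical flow}
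Put $\chi_{t,s}=\chi_t\circ\chi_s^{-1}$.

\begin{lemma}\label{lem:flow}
There is $\delta\in(0,1]$ such that $\partial^\alpha p=O(\ang z^{-\delta})$ for $|\alpha|\ge3$.
Moreover, $\ang{\chi_{t,s}(z)}\asymp\ang z$, the differential $d\chi_{t,s}$ is bounded, and $\partial^\alpha\chi_{t,s}=O(\ang z^{-\delta})$ for $|\alpha|\ge2$.
\end{lemma}
\begin{proof}
Choose $k\ge1$ with $\mu_{k+2}\ge1$, and let $f$ be a second derivative of $p$.
On the ball of radius $r=\frac12\ang z^{1/k}$ about $z$, the Landau--Kolmogorov inequality gives, for $1\le j<k$,
\[
|\nabla^jf(z)|\lesssim r^{-j}\sup|f|+r^{k-j}\sup|\nabla^kf|\lesssim r^{-j}.
\]
So $\delta=1/k$ works.
Since $|\ham_p|\lesssim\ang z$ and $d\ham_p$ is bounded, Gronwall's inequality gives the bounds on $\chi_{t,s}$ and $d\chi_{t,s}$.
The higher derivatives solve the linearized equation with zero initial data. Each source term is a product of lower derivatives of the flow and a derivative of $p$ of order at least $3$. Induction finishes the proof.
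\end{proof}

From now on $t$ is fixed, and we write $U=U(t)$ and $\chi=\chi_t$.

\subsection{Egorov's theorem}
The symbols below gain nothing under differentiation. The gain in the expansion comes from $p$ alone.

\begin{proposition}\label{prop:egorov}
Let $a\in\Gamma_0^m$ and $N\ge0$. Then
\[
U^{-1}a^wU=(a\circ\chi+b)^w+R,
\]
where $b\in\Gamma_0^{m-\delta}$, $\supp b\subset\chi^{-1}(\supp a)$, and $R\colon Q^{-N}\to Q^N$ is bounded.
Both $b$ and $R$ depend linearly and continuously on $a$.
\end{proposition}
\begin{proof}
Choose $k,J$ with $m-\mu_k\le-2N$ and $m-(J+1)\delta\le-2N$. Define
\[
a_0(s)=a\circ\chi_{t,s},\qquad a_{j+1}(s)=\int_s^t\bigl(L_k(\sigma)a_j(\sigma)\bigr)\circ\chi_{\sigma,s}\,d\sigma .
\]
By Lemma~\ref{lem:flow}, composition with the flow preserves each class $\Gamma_0^l$, and $L_k$ lowers the order by $\delta$.
Hence $a_j(s)\in\Gamma_0^{m-j\delta}$. Since $L_k$ is a differential operator, $\supp a_j(s)\subset\chi_{t,s}^{-1}(\supp a)$.
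We have $(\partial_s+\ham_p)a_0=0$ and $(\partial_s+\ham_p)a_{j+1}=-L_ka_j$.
For $\tilde a=a_0+\dots+a_J$, formula \eqref{eq:moyal} therefore gives
\[
\frac{d}{ds}U(s)^{-1}\tilde a(s)^wU(s)=U(s)^{-1}(L_ka_J+R_k\tilde a)^wU(s).
\]
The symbol on the right lies in $\Gamma_0^{-2N}$. Integrate from $0$ to $t$ and use $\tilde a(t)=a$.
\end{proof}

Together with \eqref{eq:square}, this gives for $a\in S_c^s$
\begin{equation}\label{eq:key}
\|a^wUf\|^2=\ang{(|a|^2\circ\chi+b)^wf,f}+O(\|f\|_{-N}^2),
\end{equation}
with $b\in\Gamma_0^{2s-\delta}$ supported in $\chi^{-1}(\supp a)$.

\subsection{The fundamental solution}
\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Consider case (a). Let $V$ be open and relatively compact, and let $a\in S_c^s$ be supported in $V$.
Put $a_\tau=\psi(\xi/\tau)a$ for $\tau\ge1$, where $\psi\in C_c^\infty$ equals $1$ near $0$.
For $c\in C_c^\infty(\RR^{2d})$ we have
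\[
\ang{c^w\delta_y,\delta_y}=(2\pi)^{-d}\int c(y,\eta)\,d\eta .
\]
The symbol $a_\tau$ has compact support, so \eqref{eq:key} extends to $f=\delta_y\in Q^{-N}$ for large $N$. Uniformly in $\tau$, it yields
\begin{equation}\label{eq:volume}
\Bigl|\,\|a_\tau^wv\|^2-(2\pi)^{-d}\int|a_\tau|^2\circ\Lambda\,d\theta\Bigr|\lesssim1+I_{s-\delta/2}(V).
\end{equation}
If $I_s(V)<\infty$, then $a_\tau^wv$ is bounded in $L^2$. Hence $a^wv\in L^2$ for all such $a$, and $V$ misses $\WF^s(v)$.

Conversely, let $\overline V$ miss $\WF^s(v)$, and let $\sigma\le s$.
If $a\in S_c^\sigma$ is supported in $V$, then $\|a^w_\tau v\|$ is bounded.
By \eqref{eq:volume}, $I_{\sigma-\delta/2}(V)<\infty$ implies $I_\sigma(V')<\infty$ for every $V'\Subset V$.
Since $I_\sigma(V)<\infty$ for $\sigma<-d/2$, we reach $\sigma=s$ after shrinking $V$ finitely many times.

In case (b), $v=(U\otimes I)\delta_\Delta$ with $\delta_\Delta=\delta(x-y)$, and
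\[
\ang{c^w\delta_\Delta,\delta_\Delta}=(2\pi)^{-d}\int c(y,y;\eta,-\eta)\,dy\,d\eta .
\]
Proposition~\ref{prop:egorov} holds for $U\otimes I$ and symbols $a(z,\zeta)\in\Gamma_0^m(\RR^{4d})$ supported where $\ang\zeta\lesssim\ang z$.
To see this, treat $\zeta$ as a parameter in its proof. The $a_j$ inherit the support condition, so $L_k$ still gains $\ang{(z,\zeta)}^{-\delta}$.
All derivatives of $\tilde a$ are $O(\ang z^{m+2N}\ang\zeta^{-2N})$, so $R_k\tilde a\in\Gamma_0^{-2N}(\RR^{4d})$ for large $k$.
Thus \eqref{eq:volume} and the criterion hold near every point whose first covector is nonzero.
For the other points, apply this to the kernel $\overline{v(y,x)}$ of $U^{-1}$. As $\ang{\chi(z)}\asymp\ang z$, they belong neither to $\WF^s(v)$ nor to the limit set of $\Lambda$.

If $w$ is not a limit point of the range of $\Lambda$, then $\Lambda^{-1}(V)$ is bounded for some neighborhood $V$ of $w$. So $V$ misses every $\WF^s(v)$, and $w\notin\WF(v)$.
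If $w$ is a limit point, then, since $\Lambda$ is Lipschitz, each $\Lambda^{-1}(V)$ contains infinitely many disjoint balls of equal radius. So $I_0(V)=\infty$ and $w\in\WF^0(v)$.
For the last formula, note that replacing $y_n\to y$ by $y$ changes $\chi(y_n,\eta_n)$ by $o(1)$.
\end{proof}

\section{Recurrence of singularities}
\subsection{Wave packets}
Let $\lambda_n\to\infty$. A sequence is \emph{negligible} if it is $O(\lambda_n^{-N})$ for all $N$.
Let $\Omega_n\subset\RR^{2d}$ be sets whose distance from the origin tends to infinity.
We write $\Lim\Omega_n\subset S^*$ for the closed set of subsequential limits of sequences $z_n\in\Omega_n$.

\begin{definition}
A sequence $f_n\in\Sw$ is \emph{concentrated on} $\Omega_n$ if, for every $m\in\RR$,
\begin{itemize}
\item $\|f_n\|_m\le\lambda_n^{m+o(1)}$, and
\item $\ang{a_n^wf_n,f_n}$ is negligible whenever $a_n$ is bounded in $\Gamma_0^m$ and $\supp a_n\cap\Omega_n=\emptyset$.
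\end{itemize}
\end{definition}

This property passes to subsequences. Because it is quadratic in $f_n$, it is transported by the flow without any enlargement of $\Omega_n$.

\begin{lemma}\label{lem:conc}
Let $f_n$ be concentrated on $\Omega_n$.
\begin{enumerate}[\rm(a)]
\item $U^{\pm1}f_n$ is concentrated on $\chi^{\pm1}(\Omega_n)$. If $\theta_n=O(\log\lambda_n)$ is real, then $e^{i\theta_n\cdot x}f_n$ is concentrated on $\Omega_n+(0,\theta_n)$.
\item Let $a\in S_c^0$, or let $a=a(x)$ be smooth with all derivatives bounded. If $\supp a\cap\Omega_n=\emptyset$ for large $n$, then $a^wf_n$ is negligible in every $Q^m$.
\item Let $v\in\Sw'$. Assume that $v\in\E'$, or that $x$ is bounded on $\bigcup\Omega_n$. If $\ang{v,f_n}$ is not negligible, then $\WF(v)\cap\Lim\Omega_n\ne\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first claim follows from Proposition~\ref{prop:egorov}, since $N$ is arbitrary.
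The second follows from \eqref{eq:peetre} and the translation covariance of the Weyl calculus, at the cost of powers of $\log\lambda_n$.

(b) By \eqref{eq:square}, or trivially if $a=a(x)$, the norm $\|a^wf_n\|$ is negligible. Interpolate with the polynomial bound in $Q^{2m}$.

(c) If $x$ is bounded on $\bigcup\Omega_n$, then by (b) we may multiply $v$ by a cutoff. So assume $v\in\E'$, and suppose that the intersection is empty.
Choose a real $a\in S_c^0$ equal to $1$ near $\WF(v)$ such that $\overline{\supp a}$ misses $\Lim\Omega_n$.
By compactness, $\supp a\cap\Omega_n=\emptyset$ for large $n$. Also $v-a^wv\in\Sw$.
Hence both terms of $\ang{v,f_n}=\ang{v,a^wf_n}+\ang{v-a^wv,f_n}$ are negligible, a contradiction.
\end{proof}

Fix $\eps=\delta/7$, and write $\ball(x,r)$ for the open ball.

\begin{lemma}\label{lem:packet}
Let $v\in\Sw'$ and $(x_0,\omega)\in\WF^s(v)$.
There are $\xi_n$ with $(x_0,\xi_n)\to(x_0,\omega)$, a number $M$, and functions $f_n$ concentrated on
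\[
\Omega_n=\ball(x_0,1/n)\times\ball(\xi_n,\lambda_n^\eps),\qquad\lambda_n=|\xi_n|,
\]
such that $|\ang{v,f_n}|\ge\lambda_n^{-M}$.
\end{lemma}
\begin{proof}
Take a real $\varphi\in C_c^\infty(\ball(0,1))$ with $\varphi(0)\ne0$, put $\varphi_n(x)=\varphi(n(x-x_0))$, and let $M>s+d/2$.
For each $n$ there is $\xi_n$ with $|\xi_n|\ge e^n$, $|\xi_n/|\xi_n|-\omega|<1/n$ and $|\widehat{\varphi_nv}(\xi_n)|\ge|\xi_n|^{-M}$. Otherwise $v$ would be in $H^s$ at $(x_0,\omega)$.
Let $f_n=e^{i\xi_n\cdot x}\varphi_n$. The norm bounds follow from \eqref{eq:peetre} and $n\le\log\lambda_n$. Moreover,
\[
\Wig_{f_n}(x,\xi)=n^{-d}\,\Wig_\varphi\bigl(n(x-x_0),(\xi-\xi_n)/n\bigr),
\]
and $\Wig_\varphi$ is a Schwartz function that vanishes for $|x|\ge1$. This gives the concentration.
\end{proof}

We also need to linearize the flow. If $|z_n|\asymp\lambda_n$, then Lemma~\ref{lem:flow} and $6\eps<\delta$ give
\begin{equation}\label{eq:lin}
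x_t(z_n+h)=x_t(z_n)+dx_t(z_n)h+o(1)\qquad\text{uniformly for }h=O(\lambda_n^{3\eps}).
\end{equation}
We write $B_n=\partial_\eta x_t(z_n)$.

\subsection{Necessity}
Let $u\in\E'$, $v=Uu$, $W=\WF(u)$ and $W'=\WF(v)$. It suffices to reach every point of every $\WF^s(u)$ in (i), and every point of every $\WF^s(v)$ in (ii).

\begin{proof}[Proof of Theorem~\ref{thm:main}, necessity of {\rm(i)}]
Let $(y,\omega)\in\WF^s(u)$. Apply Lemma~\ref{lem:packet} to $u$, and let $z_n=(y,\eta_n)$ be the center of $\Omega_n$. After passing to a subsequence, one of two cases holds for all $n$.

\emph{Case 1: $\|B_n\|\ge\lambda_n^{-2\eps}$.}
Choose $h_n\in\RR^d$ with $|h_n|=\lambda_n^{3\eps}$ and $|B_nh_n|=\|B_n\|\lambda_n^{3\eps}$. Choose its sign so that $|x_t(z_n)+B_nh_n|\ge|B_nh_n|$.
For $\theta_n=O(\log\lambda_n)$, formula \eqref{eq:lin} gives
\[
|x_t(y,\eta_n+h_n+\theta_n)|\ge\|B_n\|(\lambda_n^{3\eps}-|\theta_n|)-o(1)\to\infty .
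\]
So $(y,\eta_n+h_n)$ has empty shadow. It is admissible and converges to $(y,\omega)$.

\emph{Case 2: $\|B_n\|<\lambda_n^{-2\eps}$.}
By \eqref{eq:lin}, $x_t=x_t(z_n)+o(1)$ on $\Omega_n$.
If $|x_t(z_n)|\to\infty$, then $(z_n)$ has empty shadow.
Otherwise we pass to a subsequence with $\chi(z_n)\to w'\in S^*$. Then the shadow and $\Lim\chi(\Omega_n)$ both equal $\{w'\}$.
Since $\ang{v,Uf_n}=\ang{u,f_n}$ is not negligible, Lemma~\ref{lem:conc} gives $w'\in W'$.
In either situation $(z_n)$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, necessity of {\rm(ii)}]
Let $(x_0,\omega)\in\WF^s(v)$. Apply Lemma~\ref{lem:packet} to $v$ and put $g_n=U^{-1}f_n$.
Then $g_n$ is concentrated on $\chi^{-1}(\Omega_n)$, and $|\ang{u,g_n}|\ge\lambda_n^{-M}$.
By Lemma~\ref{lem:conc}(c), after passing to a subsequence, there are $z_n=(y_n,\eta_n)\in\chi^{-1}(\Omega_n)$ converging to a point of $W$.
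Clearly $\chi(z_n)\to(x_0,\omega)$ and $|\eta_n|\asymp\lambda_n$. It remains to show that the shadow of $(z_n)$ lies in $W'$.

A point of the shadow has the form $(x_1,\omega)=\lim\chi(y_n,\eta_n+\theta_n)$ along a further subsequence, with $\theta_n=O(\log\lambda_n)$.
By \eqref{eq:lin}, $B_n\theta_n\to x_1-x_0$.
Since $u$ has compact support, the functions
\[
F_n(\sigma)=\ang{e^{-i\sigma\theta_n\cdot y}u,g_n}
\]
are entire, and $|F_n(\sigma)|\le\lambda_n^C$ for $|\sigma|\le3$ and large $n$. This is where the logarithm enters.

Let $0<\kappa<1$ and $J=[1-\kappa,1+\kappa]$. Let $\gamma>0$ be the harmonic measure of $J$ at $0$ in $\{|\sigma|<3\}\setminus J$. The two constants theorem gives
\[
\lambda_n^{-M}\le|F_n(0)|\le\bigl(\max_J|F_n|\bigr)^\gamma\lambda_n^{C(1-\gamma)}.
\]
Hence there are $\sigma_n\in J$ such that $F_n(\sigma_n)=\ang{v,Ue^{i\sigma_n\theta_n\cdot y}g_n}$ is not negligible.
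By Lemma~\ref{lem:conc}(a), $Ue^{i\sigma_n\theta_n\cdot y}g_n$ is concentrated on
\[
\Omega_n'=\chi\bigl(\chi^{-1}(\Omega_n)+(0,\sigma_n\theta_n)\bigr).
\]
The set $\chi^{-1}(\Omega_n)$ has diameter $O(\lambda_n^\eps)$. So \eqref{eq:lin} shows that, uniformly for $z$ in this set,
\[
x_t(z+(0,\sigma_n\theta_n))=x_t(z)+\sigma_nB_n\theta_n+o(1)=x_0+\sigma_n(x_1-x_0)+o(1).
\]
Also $\xi=\xi_n+O(\lambda_n^\eps)$ on $\Omega_n'$.
By Lemma~\ref{lem:conc}(c), $W'$ contains $(x_0+\sigma(x_1-x_0),\omega)$ for some $\sigma\in J$.
Letting $\kappa\to0$, we obtain $(x_1,\omega)\in W'$.
\end{proof}

\subsection{Sufficiency}
\begin{proof}[Proof of Theorem~\ref{thm:main}, sufficiency]
If $W=\emptyset$, then $W'=\emptyset$ by (ii), and we take $u=0$.
Otherwise choose countably many admissible sequences that already give dense sets in (i) and (ii). List them as $Z_1,Z_2,\dots$ so that each occurs infinitely often.
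Let $K_k$ and $K_k'$ be increasing compact subsets of $\Tb\setminus W$ and $\Tb\setminus W'$ whose interiors cover these open sets.

\emph{Step 1: choice of boxes.} For $0<\rho_k\le1/k$ and $z=(y,\eta)$, set
\[
\Omega_k(z)=\ball(y,\rho_k)\times\ball(\eta,k\rho_k^{-1}\log|\eta|).
\]
We claim that, if $\rho_k$ is small enough, all sufficiently late terms $z$ of $Z_k$ satisfy
\begin{equation}\label{eq:boxes}
\Omega_k(z)\cap K_k=\emptyset,\qquad\chi(\Omega_k(z))\cap K_k'=\emptyset .
\end{equation}
Let $C_0$ be a Lipschitz constant of $\chi$, and take $C_0\rho_k<\operatorname{dist}(K_k'\cap S^*,W')$.
If the second condition failed infinitely often, a sequence $\chi(\tilde y_n,\eta_n+\theta_n)$ with $|\tilde y_n-y_n|<\rho_k$ and $\theta_n=O(\log|\eta_n|)$ would converge to a point of $K_k'\cap S^*$.
Replacing $\tilde y_n$ by $y_n$, we would find a point of the shadow within distance $C_0\rho_k$ of $K_k'\cap S^*$. This contradicts admissibility.
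The first condition holds similarly, since $Z_k$ converges to a point of $W$.

Choose a term $z^k=(y^k,\eta^k)$ of $Z_k$, of index at least $k$, that satisfies \eqref{eq:boxes}. We also require that $y^k$ is within distance $1$ of the projection of $W$, and that $\lambda_k:=|\eta^k|\ge e^{k/\rho_k}$.

\emph{Step 2: upper bounds.} Put $r_k=\rho_k(k\log\lambda_k)^{-1/2}$, so that $(\log\lambda_k)^{-3/2}\le r_k\le1$. Let
\[
g_k(y)=(\pi r_k^2)^{-d/4}\exp\bigl(i\eta^k\cdot y-|y-y^k|^2/(2r_k^2)\bigr).
\]
Then $\|g_k\|=1$, and $\|g_k\|_m\le\lambda_k^{m+o(1)}$ by \eqref{eq:peetre}. The Wigner function is
\[
\Wig_{g_k}=\pi^{-d}e^{-E_k},\qquad E_k=r_k^{-2}|y-y^k|^2+r_k^2|\eta-\eta^k|^2 .
\]
Outside $\Omega_k(z^k)$ we have $E_k\ge k\log\lambda_k$. So the integral of $\ang z^m\Wig_{g_k}$ over the complement of this box is at most $\lambda_k^{-k/2+|m|+o(1)}$, and $g_k$ is concentrated on $\Omega_k(z^k)$.

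For $c\in\ell^1$ set $u_c=\sum c_kg_k\in L^2$.
Let $a\in S_c^0$ with $\overline{\supp a}\cap W'=\emptyset$. Then $\supp a\subset K_k'$ for large $k$.
By \eqref{eq:boxes} and Lemma~\ref{lem:conc}, $a^wUg_k$ is bounded in every $Q^m$, so $a^wUu_c\in\Sw$.
Thus $\WF(Uu_c)\subset W'$.
In the same way $\WF(u_c)\subset W$, and $(1-\psi)u_c\in\Sw$ if $\psi\in C_c^\infty$ equals $1$ on a large ball.

\emph{Step 3: lower bounds.} Let $Z$ be one of the chosen sequences for which $w'=\lim\chi(Z)$ exists. Let $s>0$, and let $a\in S_c^s$ equal $\ang\xi^s$ near $w'$.
For large $k$ with $Z_k=Z$, we have $|a\circ\chi|\gtrsim\lambda_k^s$ on a ball of fixed radius about $z^k$.
The integral of $\Wig_{g_k}\ge0$ over this ball is $\gtrsim r_k^d$. So \eqref{eq:key} gives, along these $k$,
\[
\|a^wUg_k\|^2\ge C^{-1}r_k^d\lambda_k^{2s}-\lambda_k^{2s-\delta+o(1)}-C\to\infty .
\]
The lower semicontinuous seminorm $c\mapsto\|a^wUu_c\|\in[0,\infty]$ is therefore unbounded on the unit ball of $\ell^1$.
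Its sublevel sets are closed, convex and symmetric, so they are nowhere dense. Hence it is infinite on a residual set.

We apply this to all such $Z$, to $s=1,\frac12,\frac13,\dots$, and to countably many $a$ whose supports shrink to $w'$.
We do the same with $U$ replaced by the identity and $w'$ by $\lim Z$.
By Baire's theorem, one $c$ works for all these choices.
For every $s>0$, the closed sets $\WF^s(u_c)$ and $\WF^s(Uu_c)$ then contain dense subsets of $W$ and $W'$. So $u=\psi u_c$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Since $U\Sw\subset\Sw$, we may assume $u\in\E'$.
For compact $W$ the set $C_t\circ W$ is closed, so the first inclusion follows from (ii).
If $W'=C_t\circ W$, then every sequence converging to a point of $W$ is admissible. Hence $(W,C_t\circ W)$ is attainable.

If $w'\notin C_t\circ\WF^s(u)$, then $w'\notin C_t\circ W$ for some compact neighborhood $W$ of $\WF^s(u)$.
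Write $u=u_1+u_2$ with $u_1\in H^s_{\rm comp}$ and $\WF(u_2)\subset W$.
Then $Uu_1\in Q^s\subset H^s_{\rm loc}$ and $w'\notin\WF(Uu_2)$, so $w'\notin\WF^s(Uu)$.
\end{proof}

\section{Classical symbols}
Let $p$ be as in Theorem~\ref{thm:classical}. The flow $\chi^0_s=\exp(s\ham_0)$ is homogeneous of degree one on $\RR^{2d}\setminus0$, and $A$, $B$, $dq$ are homogeneous of degree zero.

\begin{lemma}\label{lem:asymp}
For bounded $y$ and large $\eta$, we have $\xi_t(y,\eta)=\Xi(0,\eta)+O(1)$ and
\[
x_t(y,\eta)=X(0,\eta)+A(\eta)(y+\partial_\eta q(0,\eta))-B(\eta)\partial_yq(0,\eta)+O(|\eta|^{-1}).
\]
\end{lemma}
\begin{proof}
For large $z$, Gronwall's inequality shows that $e(s)=\chi_s(z)-\chi_s^0(z)$ is bounded. Hence
\[
\dot e=d\ham_0(\chi^0_s(z))\,e+\ham_{p_1}(\chi_s^0(z))+O(|z|^{-1}).
\]
As $\chi_s^0$ is symplectic, $(d\chi_s^0)^{-1}(\ham_{p_1}\circ\chi_s^0)=\ham_{p_1\circ\chi_s^0}$.
Duhamel's formula gives $e(t)=d\chi_t^0(z)\ham_q(z)+O(|z|^{-1})$. Now expand in $y$ at $(0,\eta)$.
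\end{proof}

By homogeneity, we also have
\begin{equation}\label{eq:shift}
X(0,\eta+\theta)=X(0,\eta)+B(\eta)\theta+O(|\theta|^2/|\eta|),\qquad|\theta|\le|\eta|/2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
(a) If $z_n\to(y,\omega)$ and $x_t(z_n)$ is bounded, then $\omega\in\Gamma_t$ by Lemma~\ref{lem:asymp}.
By \eqref{eq:shift}, $\Nc(\omega)$ is invariant under translation by $\Ran B(\omega)$, and it contains $0$. The formula for $C_t$ now follows from Lemma~\ref{lem:asymp}.

Assume cleanness, and let $X(0,\eta_n)\to\nu\in\Nc(\omega)$ as in the definition of $\Nc(\omega)$.
Write $\eta_n/|\eta_n|=\gamma_n+h_n$, where $\gamma_n$ is a nearest point of $\Gamma_t$. Then $h_n\to0$ and $h_n\perp\ker B(\gamma_n)$.
The rank of $B$ is locally constant on $\Gamma_t$, so $|B(\gamma_n)h_n|\gtrsim|h_n|$. From
\[
X(0,\eta_n)=|\eta_n|\bigl(B(\gamma_n)h_n+O(|h_n|^2)\bigr)
\]
we conclude that $|\eta_n|h_n$ is bounded, and hence that $\nu\in\Ran B(\omega)$.

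To obtain \eqref{eq:doll}, let $D=\partial_\eta\Xi(0,\omega)$.
Symplecticity gives $A^TDh=h$ and $B^TDh=0$ for $h\in\ker B$. Counting dimensions, $(\Ran B)^\perp=D\ker B$.
So $x-A\tilde y\in\Ran B$ if and only if $D^Tx-\tilde y\perp\ker B=T_\omega\Gamma_t$.

(b) We first record two observations.
If $\omega\in\operatorname{int}\Gamma_t$, then $\Nc(\omega)=0$, so over these directions $C_t$ is the graph of a continuous map $\Phi$.
By Lemma~\ref{lem:asymp}, every sequence converging to $(y,\omega)$ has shadow $\{\Phi(y,\omega)\}$.
If $\omega\notin\operatorname{int}\Gamma_t$, choose unit vectors $\omega_n\to\omega$ outside $\Gamma_t$, and $\lambda_n\to\infty$ with $|X(0,\lambda_n\omega_n)|\ge\lambda_n^{1/2}$.
Then $(y,\lambda_n\omega_n)$ converges to $(y,\omega)$ and has empty shadow.

Let $(W,W')$ be attainable. The first observation, condition (i) and Corollary~\ref{cor:main} give \eqref{eq:cond1}.
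By (ii), each $(x,\omega')\in W'$ is a limit of points $(x_j,\omega_j')$, each of which is the limit of the image of an admissible sequence.
Take $\theta_n=\theta$ constant in the definition of the shadow. Lemma~\ref{lem:asymp} and \eqref{eq:shift} give $(x_j+B(\omega_j)\theta,\omega_j')\in W'$.
The map $\omega\mapsto\omega'$ is a continuous injection of a compact set, so $\omega_j\to\omega$. This proves \eqref{eq:cond2}.

Conversely, assume \eqref{eq:cond1} and \eqref{eq:cond2}. The two observations give (i).
For (ii), let $(x,\omega')\in W'$, and choose $(y,\omega)\in W$ related to it by $C_t$. Then
\[
\nu=x-A(\omega)(y+\partial_\eta q(0,\omega))+B(\omega)\partial_yq(0,\omega)\in\Nc(\omega).
\]
Suppose that we can find $\eta_n\to\infty$ with
\begin{equation}\label{eq:tame}
X(0,\eta_n)\to\nu,\qquad\bigl|\eta_n/|\eta_n|-\omega\bigr|\log|\eta_n|\to0 .
\end{equation}
For $\theta_n=O(\log|\eta_n|)$, Lemma~\ref{lem:asymp} and \eqref{eq:shift} give $x_t(y,\eta_n+\theta_n)=x+B(\omega)\theta_n+o(1)$.
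So $(y,\eta_n)$ is admissible by \eqref{eq:cond2}, and its image converges to $(x,\omega')$.

It remains to find $\eta_n$. If $\nu=B(\omega)\theta$, take $\eta_n=n\omega+\theta$. This covers the clean case and the case $\nu=0$.
If $p_2$ is analytic and $\nu\ne0$, the set
\[
\{(\eta,e,r)\in\Sph^{d-1}\times\Sph^{d-1}\times(0,\infty)\colon X(0,\eta)=re\}
\]
is semianalytic and has $(\omega,\nu/|\nu|,0)$ in its closure.
By the curve selection lemma \cite{Loj}, there is an analytic curve $(\eta,e,r)(\tau)$ that starts at this point and lies in the set for small $\tau>0$.
Then $\eta(\tau)-\omega=O(\tau)$ and $r(\tau)\asymp\tau^k$ for some $k\ge1$. So $|\nu|\eta(\tau)/r(\tau)$ satisfies \eqref{eq:tame} as $\tau\to0$.

(c) If $\Gamma_t$ is open, the two bounds in \eqref{eq:cond1} coincide.
Otherwise take a unit vector $\omega\in\Gamma_t\setminus\operatorname{int}\Gamma_t$ and $W=\{(0,\omega)\}$.
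By the second observation and Theorem~\ref{thm:main}, $(W,\emptyset)$ is attainable. But $C_t\circ W\ne\emptyset$.
\end{proof}

\section{Examples}
\subsection{A sector of singularities}\label{ex:sector}
Let $d=3$ and $I_j=(x_j^2+\xi_j^2)/2$. Put $h=I_1+I_2+I_3$, $a=I_1-I_2$ and $b=I_2-I_3$.
For small $\kappa>0$, let $p$ agree outside a compact set with the elliptic analytic symbol
\[
p_2=h+F,\qquad F=\kappa\,a^2(a^2+b^2)h^{-3}.
\]
At $t=2\pi$ the flow rotates the $j$th plane by the angle $2\pi\,\partial F/\partial I_j$. Thus
\[
X_j(0,\eta)=\eta_j\sin(2\pi\,\partial F/\partial I_j).
\]
We have $\nabla_IF=F_a(1,-1,0)+F_b(0,1,-1)+F_h(1,1,1)$. Here $F_a=\kappa a(4a^2+2b^2)h^{-3}$, and for $a\neq0$
\[
F_b/F_a=\frac{ab}{2a^2+b^2},\qquad F_h/F_a=O(|a|/h).
\]
Near $\omega=(1,1,1)/\sqrt3$, the set $\Gamma_t$ is therefore the plane $\eta_1=\eta_2$. On this plane $\Xi(0,\eta)=\eta$ and $A=I$.
For $u=\delta_0$, the bound \eqref{eq:doll} would confine the singularities with direction $\omega$ to the line $\RR(1,-1,0)$.
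However, $F_a$ takes both signs, and $F_b/F_a$ takes all values in $[-8^{-1/2},8^{-1/2}]$, arbitrarily close to $\omega$. Hence
\[
\Nc(\omega)=\{\alpha(1,-1,0)+\beta(0,1,-1)\colon\sqrt8\,|\beta|\le|\alpha|\}.
\]
By Proposition~\ref{prop:kernel}, $U(2\pi)\delta_0$ is singular in direction $\omega$ on this entire two-dimensional sector.

\subsection{The logarithmic threshold}
Let $d=1$ and $\gamma>0$. Let $p\in\Gamma^2$ be a radial function of $r=|z|$ such that, for large $r$,
\[
\partial_rp=r(1+g(r)),\qquad g(r)=(\log r)^{-\gamma}\sin(\log r).
\]
At $t=2\pi$ the flow is rotation by the angle $2\pi g(r)$. For bounded $y$, this gives
\[
x_t(y,\eta)=y+G(\eta)+o(1),\qquad G(\eta)=\eta\sin(2\pi g(|\eta|)).
\]
The function $G$ takes every real value at arbitrarily large $\eta$ of either sign. So $C_t$ relates $(y,\omega)$ to $(x,\omega)$ for all $x$ and $y$, whatever the value of $\gamma$.
We have $G'=O((\log|\eta|)^{-\gamma})$ and $G''=O(|\eta|^{-1})$. Along sequences on which $G$ is bounded, $|G'|\sim2\pi(\log|\eta|)^{-\gamma}$.

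If $\gamma>1$, the shadow of $(z_n)$ consists only of the subsequential limits of $\chi(z_n)$. By Theorem~\ref{thm:main}, the pair $(\WF(\delta_0),W')$ is attainable for \emph{every} closed $W'\subset S^*$.

If $\gamma\le1$ and $\chi(z_n)\to(x,\omega)$, the shadow is $\RR\times\{\omega\}$. So for every $u\in\E'$, the singular support of $U(2\pi)u$ is either empty or all of $\RR$.

Thus $C_t$ alone does not determine the attainable pairs.

\subsection{Optimality of the symbol class}\label{ex:class}
Suppose that $\mu_k\le\kappa$ for all $k$, where $\kappa>0$. Then $p=\ang z^{-\kappa}\cos\xi_1$ lies in $\mathcal P_\mu$.
Since $\chi_t(z)-z\to0$ as $|z|\to\infty$, the relation $C_t$ is the diagonal.
The operator $H$ maps $Q^s$ to $Q^{s+\kappa}$, and $\delta_0\in Q^{-d/2-\kappa}$. So the exponential series gives
\[
U(t)\delta_0-\delta_0+itH\delta_0\in Q^{\kappa-d/2}.
\]
Near $e_1=(1,0,\dots,0)$, and modulo smooth functions,
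\[
H\delta_0(x)=\tfrac12(2\pi)^{-d}\int e^{i(x-e_1)\cdot\xi}\ang{(x/2,\xi)}^{-\kappa}\,d\xi .
\]
This is an elliptic operator of order $-\kappa$ applied to $\delta_{e_1}$, so it is not in $H^{\kappa-d/2}$ near $e_1$.
Hence $U(t)\delta_0$ is singular at $e_1$ for every $t\ne0$.
Consequently Proposition~\ref{prop:kernel}, Theorem~\ref{thm:main} and Corollary~\ref{cor:main} hold for all $p\in\mathcal P_\mu$ if and only if $\mu_k\to\infty$.

\end{document}
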